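# Universal reconfiguration of pivoting cubes with a constant number of helpers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a constant number of helper modules makes three-dimensional pivoting cubes universally reconfigurable. Any connected configuration of $n$ cubes can then be transformed into any other in $O(n^2)$ pivots, which is worst-case optimal. Such a theorem was previously known only in the plane, and only with monkey moves. Our proof uses the weaker leapfrog model, so it is also new for squares. We also show that the same statement fails for squares and hexagons with restricted moves, even with linearly many helpers.

## 1. Introduction

### The model

Let $d\in\{2,3\}$. A *cell* is a point $(x,y,z)$ of $\mathbb Z^d$; when $d=2$, ignore $z$. Distances are $\ell_1$ distances, cells at distance 1 are *adjacent*, and $B(p,R)$ is the ball of radius $R$ about $p$. A *configuration* is a finite connected set of cells, each holding a *module*.

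Let $s$ be a module and let $u,v$ be perpendicular unit axis vectors. A module at $s+v$ may make the following moves.

| Move | Ends at | Must also be occupied | Must be empty |
|---|---|---|---|
| roll | $s+v+u$ | $s+u$ | $s+v+u,\ s+2v,\ s+2v+u$ |
| turn about $s$ | $s+u$ | none | those three, and $s+u,\ s+2u,\ s+2u+v$ |
| leap | $s+v+u$ | $s+v+2u$ | those three, and $s+u$ |

The reverse of every move is allowed, and the stationary modules must always be connected. Rolls and turns form the *restricted model*. Adding leaps gives the *leapfrog model*, which is the pivoting cube model of Sung, Bern, Romanishin and Rus [3]. The *monkey model* allows further moves [1].

### Previous results

Sliding cubes can always be reconfigured in $O(n^2)$ moves [6, 7]. Pivoting needs more free space, and some configurations admit no move at all. Akitaya et al. [2] proved that reconfiguration is PSPACE-hard for squares in all three models and for hexagons with restricted moves. They also proved that hexagons with monkey moves are universally reconfigurable.

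The best positive results for squares and cubes were as follows.

* **Squares.** Five helper modules ("musketeers") give universal reconfiguration in $O(n^2)$ moves in the monkey model [1]. The authors of [1] suspected that this generalizes to cubes, and [2] asks whether it extends to the other models.
* **Cubes.** Reconfiguration was known for *admissible* configurations, which avoid three local patterns everywhere. This is due to Sung et al. [3], and to Feshbach and Sung [4], who removed a restriction on holes.

Helpers need not suffice in three dimensions. For pivoting rhombic dodecahedra, some configurations stay rigid whatever modules are added [5].

### New results

Let $w$ be a unit axis vector, and let $m$ be any module of $C$ that is extreme in direction $w$. The cells $m+w,\dots,m+\kappa w$ form an *antenna* of length $\kappa$.

**Theorem 1.** *There is an absolute constant $\kappa$ with the following property. Every configuration of $n$ squares or cubes, together with any antenna of length $\kappa$, can be transformed into a straight line by $O(n^2)$ moves in the leapfrog model.*

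*Consequently, any two such configurations within distance $O(n)$ of each other can be transformed into each other by $O(n^2)$ moves.*

The theorem also holds in the monkey model, which has more moves. The move sequence can be computed in polynomial time. The bound is optimal, because turning a horizontal line into a vertical one requires total displacement $\Omega(n^2)$. The constant $\kappa$ given by our proof is enormous, and we have not tried to reduce it.

**Theorem 2.** *For squares and for hexagons with restricted moves, there are arbitrarily large configurations of $n$ modules with an extreme module at which no antenna of length at most $n/5-13$ allows reconfiguration into a line.*

Theorem 2 does not exclude a cleverly chosen placement of a few helpers in the restricted models. That question remains open, as does Theorem 1 for $d\ge4$.

### Outline

We sweep the configuration by the height function
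$$h(x,y,z)=2x+3y.$$
Section 3 shows that a constant-size crew can make *any* bounded modification near a highest module, provided the result is connected. The crew fills the neighborhood completely, and then runs the filling procedure for the desired result backwards. Section 4 moves the crew around an arbitrary configuration. Section 5 folds the top level of $h$ downward, using only two extra modules at any time.

Pushing down extreme modules is an idea from [1]. Collecting modules in a tail is standard [6].

Throughout, $r=300$, $\rho=10r$ and $V=|B(0,\rho)|$.

## 2. Walking and landing

Let $N$ be a finite nonempty connected set of cells, and let $\Omega$ be the infinite component of its complement. A *face* is a pair $(p,s)$ of adjacent cells with $p\in\Omega$ and $s\in N$. For a unit axis vector $u\perp p-s$, the *next face* in direction $u$ is

* $(p,p+u)$ if $p+u\in N$;
* otherwise $(p+u,s+u)$ if $s+u\in N$;
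* otherwise $(s+u,s)$.

The following fact is standard. We use the parity argument of Timár [8].

**Lemma 3.** *This relation makes the faces a connected graph. For $d=2$ the graph is a cycle.*

*Proof.* Regard faces as grid edges. In each 4-cycle of the grid, the relation pairs the two faces at the ends of each maximal arc of cells of $\Omega$. So a connected class $\Phi$ of faces contains an even number of edges of every 4-cycle. The 4-cycles generate the cycle space, so the same holds for every cycle.

If some face were outside $\Phi$, we could join it to a face of $\Phi$ by a path in $N$ and a path in $\Omega$. This would give a cycle with exactly one edge in $\Phi$. Finally, for $d=2$ every face has degree two. ∎

A path is *monotone* if its length equals the distance between its ends. A set $M$ is *smooth* if any two of its cells that lie in a common axis-parallel $2\times3$ rectangle are joined by a monotone path in $M$. This is essentially the forbidden-pattern condition of [3].

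**Lemma 4.** *If $M$ is smooth, an extra module at a face $(p,s)$ can pass to any next face by at most one roll or turn. The move uses as supports only the cells of $M$ in these two faces. The cells it needs empty are outside $M$ and within distance 3 of $s$.*

*Proof.* Write $p=s+v$. If $p+u\in M$, no move is needed. Otherwise, if $s+u\in M$, smoothness excludes $s+2v$ and $s+u+2v$ from $M$, so the module can roll. In the last case neither $s+u$ nor $s+v$ is in $M$. A monotone path from $s$ to any cell required empty for the turn begins with one of these two cells. So none of the required cells is in $M$. ∎

A subset $M$ of a configuration $Z$ is a *limb* if it is connected and smooth, its complement is connected, and there are a cell $b$ (the *neck*) and a unit axis vector $w$ such that:

* the modules within distance 6 of $b$ are exactly the cells $b+iw$ with $|i|\le6$, and exactly those with $i\le0$ belong to $M$;
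* no module of $Z\setminus M$ other than $b+w,b+2w,b+3w$ is within distance 3 of $M$.

**Lemma 5.** *An extra module can walk between any two empty cells adjacent to a limb $M$ in $O(|M|)$ moves.*

*Proof.* The face graph of $M$ stays connected when the end face $(b+w,b)$ is deleted. For $d=2$ this is because the graph is a cycle. For $d=3$ the four neighbors of the end face form a cycle around $b$.

Follow a path of faces that avoids the end face, using Lemma 4. Only $b+w,b+2w,b+3w$ could obstruct a move. Its support $s$ would then be within distance 6 of $b$, hence on the same line as the obstruction. By the table, such a move starts or ends at $s+w\notin M$. So it uses the end face, a contradiction. ∎

The next lemma attaches a straight arm to an arbitrary surface.

**Lemma 6 (landing).** *Use coordinates $(i,j)$ in an axis-parallel plane, and let $\mu\ge4$. Suppose the rectangle $\{0,1,2,3\}\times\{1,\dots,2\mu+1\}$ contains only an arm $(1,\mu),\dots,(1,2\mu+1)$ and spare modules $(2,\mu),(2,\mu+1),\dots$. Suppose the configuration without the spares is connected, and either*

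*(a) $(2,0)$ is occupied and there are $\mu$ spares, or*

*(b) $(0,0)$ is occupied, $(1,0)$ and $(2,0)$ are empty, and there are $\mu+2$ spares.*

*Then the spares can be moved, within the rectangle and row 0, so that with the arm they form a connected set adjacent to that occupied cell.*

*Proof.* The lowest spare can roll down to the tip of the arm and turn about it, extending the arm by one cell. Do this $\mu-2$ times, so that the tip is $(1,2)$.

(a) The next spare rolls to $(2,2)$ and leaps to $(2,1)$. The last spare rolls to $(2,2)$.

(b) The next spare rolls to $(2,2)$, turns to $(1,1)$, and goes to $(1,0)$ by a reverse leap with support $(0,0)$. The last three spares roll to $(2,2),(2,3),(2,4)$. Now $(1,2)$ leaps to $(1,1)$ with support $(2,2)$, and $(1,3)$ rolls to $(1,2)$. The three spares in column 2 stay attached to $(1,4)$ during these last two moves. ∎

## 3. Local surgery

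Write $\operatorname{mast}(o,t)=\{o+je_2:1\le j\le t\}$.

**Lemma 7 (surgery).** *There are constants $k\ge4V$ and $K\ge 2k$ with the following property. Let $X$ and $X'$ be configurations that contain $o$, agree outside $B(o,\rho)$, and satisfy $h\le h(o)$ inside $B(o,K)$. Suppose $|X|+t=|X'|+t'$, where $|t-k|\le4V$ and $|t'-k|\le4V$. Then $X\cup\operatorname{mast}(o,t)$ can be transformed into $X'\cup\operatorname{mast}(o,t')$ by $O(1)$ moves.*

*Proof.* Put $o$ at the origin. Since moves are reversible, it suffices to bring both configurations to a common one.

**Step 1: the region to be filled.** Let
$$\Gamma=\{q\in\mathbb Z^d:|q|\le3h(q)\}.$$
This set is closed under addition, and $h>0$ on $\Gamma\setminus\{0\}$. It contains
$$e_1,\quad e_2,\quad(-1,1,0),\quad(2,-1,0),\quad e_1\pm e_3,\quad e_2\pm e_3,\quad(-1,1,\pm1).$$
Let
$$F=\{q\in-2\rho e_2+\Gamma:\ h(q)\le70\}.$$
The set $F$ is finite. It contains every $q\in B(0,\rho)$ with $h(q)\le0$, since $q+2\rho e_2$ has norm at most $3\rho$ and height at least $3\rho$. Hence $X\cup F=X'\cup F$. Also, if $p\in F$, then every cell of $p+\Gamma$ of height at most 70 is in $F$.

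Choose a multiple $W$ of 3 such that $|x|,|z|\le W-5$ on $F$. Put $S=|F|+4V$ and $Y=2S+4W+100$.

**Step 2: building a rig.** Taking modules from the top of the mast, build the following in order.

1. The *plate* consists of the cells with $50\le h\le70$, $-W-6\le x\le W$ and $|z|\le W$. Its section $z=0$, the *band*, has seven cells in each column. Column 0 is already part of the mast. Build the other columns in order of increasing $|x|$, growing each as an interval from its middle cell.

   If $d=3$, extend each band cell to its full row in the $z$-direction as soon as it is present, starting with column 0. To do so, modules walk to the adjacent cell in the next, still unbuilt, column. They then roll along the row and turn about its end.

2. Two *posts* stand on the band, in column $W$ up to $y=Y$ and in column $-W-6$ up to $y=Y+1$.

3. All modules of the mast still above the band move to a stack on column $-W$, called the *store*.

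4. Using modules from the store, extend a *bar* from the top of the right post leftward to $(-W-2,Y,0)$. Put four spares on top of its end, and attach it to the left post by Lemma 6(a) with $\mu=4$.

Let $k$ be $S$ plus the number of modules in the finished rig, counting the mast below the plate but not the store. Then the mast has enough modules, and the store ends with $S+t-k$ modules. This number lies between $|F|$ and $|F|+8V$. The store never exceeds $2S+3W$ modules, so it stays well below the bar. Choose $K\geq 2k$ so that $B(0,K-10)$ contains $F$ and every stage of the construction.

All walks take place in the plane $z=0$, apart from the row extensions just described. They are justified by the planar case of Lemma 5, with neck $(0,7)$. The set above the neck encloses no cell before the bar lands, and it is far from $X$.

To check smoothness, note that band column 0 occupies rows 17–23, columns 1 and 2 both occupy rows 16–22, and columns $-1$ and $-2$ both occupy rows 18–24. This pattern has period $(3,-2)$. The mast, posts and store stand in columns divisible by 3. So, ignoring the bar, the part in any three consecutive columns is connected and meets every row and column in an interval. Such a set is smooth, because a path with a U-turn could be shortened. The bar adds only a right-angle bend and four spares beside a straight segment.

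**Step 3: filling one hole.** Call $p\in F$ a *good hole* if it is empty, $h(p)\le52$, and all other cells of $(p+\Gamma)\cap F$ and of the plate are occupied. We claim that we can do the following, changing nothing else except the size of the store.

* **Case A:** if $p-e_1$ is occupied, fill $p$.
* **Case B:** if $p-e_1$ is empty, fill $p$ and empty $p-e_1+e_2$.

Work in the plane $z=p_z$, with coordinates relative to $p=(0,0)$. Heights keep their previous values. Let $Q$ be the quadrant $x,y\ge0$. Up to height 70, the following cells lie in $p+\Gamma$ and are therefore occupied:

* all of $Q\setminus\{p\}$;
* the *wall* $(-1,y)$, $y\ge1$;
* the *floor* $(x,-1)$, $x\ge2$.

Let $E$ be the set of modules of $Q$ of height at most 70, together with $(-1,1)$ in Case B.

*Deleting $E$ leaves a connected configuration.* A module outside $E$ and adjacent to it is a wall cell, a floor cell, a neighbor in the $z$-direction, $(1,-1)$, or $(-2,1)$. The last two are adjacent to the occupied cells $(2,-1)$ and $(-2,2)$ of $p+\Gamma$. All the others lie in $p+\Gamma$ themselves. From each of these cells of $p+\Gamma$, go in direction $e_2$, or in direction $e_1$ for floor cells. This follows occupied cells outside $E$ until it reaches the plate.

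It remains to see that the rest of the plate stays connected. For $d=3$, all its other layers are intact, and every remaining cell of this layer is adjacent to both neighboring layers. For $d=2$, each remaining plate cell is in a column left of $p$ or in a row below $p$. Each of these two parts is connected. (In Case B we have $h(p)\le51$, so $(-1,1)$ is either below the plate or lowest in its plate column.) The two parts contain the two end columns of the band, which the posts and bar join.

*Excavation.* Move the modules of $E\cap Q$ to the store in order of decreasing height, except for $(0,1),(1,0),(2,0)$. Every remaining module of $E$ stays attached along its row to the wall, or through $(2,0)$ to the floor.

To see that these walks are possible, let $U$ consist of the vacated cells and the cells of height above 70 in this plane. It is closed under adding $e_1$ and $e_2$, so its complement is smooth. Between the pit and column $-W$ of the plate, every cell outside $U$ and adjacent to $U$ is occupied. By Lemma 4, a module can follow the staircase bounding $U$ leftward to plate column $-W+1$. There it rolls along the top of the plate to the plane of the store, and climbs to the top of the store. The reverse route fetches a module.

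*Moves in Case A.* The wall now extends down to $(-1,0)$.

1. The module at $(0,1)$ rolls to $(0,2)$.
2. The module at $(1,0)$ turns twice about $(2,0)$, through $(2,1)$ to $(3,0)$.
3. The module at $(0,2)$ rolls down to $(0,0)$.
4. The module at $(2,0)$ moves to $(1,0)$. This is a roll if $(1,-1)$ is occupied, and a leap otherwise.
5. The module at $(3,0)$ rolls to $(2,0)$.

*Moves in Case B.* First fetch a module from the store to $(2,1)$.

1. The module at $(0,1)$ rolls up to $(0,4)$.
2. The module at $(-1,1)$ turns about $(-1,2)$ to $(0,2)$, and rolls to $(0,3)$.
3. The module at $(2,1)$ rolls to $(1,1)$, and turns about $(1,0)$ to $(0,0)$.
4. The module at $(0,3)$ rolls to $(0,2)$, and leaps to $(0,1)$.
5. The module at $(0,4)$ rolls down to $(0,2)$.

All wall and floor supports used have height at most $h(p)+10$, so they are present. The only cells outside $Q$ that must be empty are $(-1,0)$ and the vacated cell $(-1,1)$ in Case B, and $(1,-1)$ when the leap is used in Case A. Every stationary module in the pit stays attached to the wall or floor.

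In both cases the occupied part of the pit is now closed under moving left or down within $Q$. Refill the rest of the pit in order of increasing height, using the staircase route again. This proves the claim.

**Step 4: filling $F$.** A highest empty cell of $F$ lies below the plate, so it is a good hole. Case B replaces a good hole $p$ by the good hole $p-e_1+e_2$, whose height is greater by 1. At height 52, Case A must apply, since $p-e_1$ is then in the plate. So boundedly many steps reduce the number of empty cells of $F$ by one. Repeat until $F$ is full.

The total number of modules in $F$ and the store is constant. Hence the store never exceeds $2S$ modules, and it is nonempty whenever $F$ has an empty cell.

Both initial configurations end as $X\cup F=X'\cup F$ together with the same rig. Their stores are equal because they have the same total number of modules. ∎

By central symmetry, Lemma 7 also holds with $h$ and $e_2$ replaced by $-h$ and $-e_2$.

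## 4. Transporting the crew

Fix a reference configuration $A$, and let $\delta(q)$ be the distance from $q$ to $A$. A configuration $C$ is *near* $A$ if every cell of either set is within distance 2 of the other set.

### Routes, sites and stations

Call the cells of $(4\mathbb Z)^d$ *nodes*. A *link* is the straight segment of cells between two neighboring nodes.

Let $N$ be the set of nodes with $\delta<r$. It has size $O(|A|)$. It is connected in the node grid, since the nodes within distance less than $r$ of one module are connected, and these sets overlap for adjacent modules. Let $\Omega$ be the infinite component of the remaining nodes.

A *port* is a node of $\Omega$ neighboring $N$. A port satisfies $r\le\delta\le r+3$. Let $G$ be the graph of links that have both ends in $\Omega$ and at least one end a port. It has size $O(|A|)$, and it is connected by Lemma 3 applied to the node grid.

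An *upward site* is a node $o$ such that:

1. $\delta(o-2re_2)\le20$;
2. the set $\{\delta\le r+20\}$ contains no cell $o+je_2$ with $j\ge0$, and all its cells in $B(o,K)$ have $h<h(o)$.

Going down from $o$, let $\pi(o)$ be the last node before entering $N$. It is a port within distance $2r$ of $o$. The *ray* of the site starts at $\pi(o)$ and runs upward through $o$.

A *station of $C$ at $o$* is a configuration $X\cup\operatorname{mast}(o,t)$ such that:

* $X$ is connected, and $C\cup\{o\}\subseteq X\subseteq C\cup B(o,\rho)$;
* $h\le h(o)$ on $X\cap B(o,K)$;
* the *crew*, meaning all modules outside $C$, has size within $3V$ of $k$.

Downward sites and stations are defined by central symmetry.

In a station, $|t-k|\le4V$ and the crew has at least $V$ modules. So Lemma 7 gives the following.

**(∗)** *If $C$ and $C'$ agree outside $B(o,\rho)$, then any station of $C$ at $o$ can be transformed in $O(1)$ moves into any station of $C'$ at $o$ with the same total number of modules.*

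### Legs

Let $C$ be near $A$ and let $g$ be a port. We construct a *leg* from $g$ that can land on $C$.

Let $a\in A$ be nearest to $g$. Let $v$ be a unit axis vector maximizing $\langle a-g,v\rangle$; this maximum is at least 100. Call $\langle a-q,v\rangle$ the *altitude* of a cell $q$. By the triangle inequality, every cell $q$ of the box spanned by $g$ and $a$ has $\delta(q)=|q-a|$. Therefore:

**(†)** *A cell of altitude $j$ that is within distance 5 of a cell of this box at the same altitude has distance at least $j-7$ from $C$.*

Choose $c\in C$ within distance 2 of $a$, and a unit axis vector $u\perp v$. Consider the strip formed by the four lines parallel to $v$ through $c,c+u,c+2u,c+3u$. These lines are within distance 5 of the parallel line through $a$.

Among the rows of the strip of altitude at most 100, take the highest that meets $C$, and call it row 0. By (†), its altitude lies between $-2$ and 7. Number the four lines $0,1,2,3$, in one of the two possible orders, so that this row satisfies (a) or (b) of Lemma 6. We can get (a) if one of its two middle cells is occupied, and (b) otherwise.

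The leg starts at $g$ and takes 20 steps in direction $v$. It then goes sideways along a monotone path to line 1, and follows that line to altitude 12. We include in the leg the spares required by Lemma 6. Since $5\le\mu\le14$, they have altitude at most 27.

The leg has these properties.

* Its first 20 steps follow links to nodes of $N$. Every later cell has $\delta\le |g-a|-20+5\le r-12$.
* Before landing, it has distance at least 5 from $C$, by (†).
* Lemma 6 attaches it to $C$. Its cell at altitude 40 can then serve as a neck.
* Before and after landing, it lies in $B(g,r+20)$.

**Lemma 8 (transport).** *Let $C$ be near $A$, and let $o,o'$ be sites with disjoint rays. Any station of $C$ at $o$ can be transformed into a station of $C$ at $o'$ by $O(1+\operatorname{dist}_G(\pi(o),\pi(o')))$ moves.*

*Proof.* Take a shortest path in $G$ from $\pi(o)$ to $\pi(o')$. Keep the part from its last node on the first ray to the next node on the second ray. Extend this *middle part* along both rays to a simple path $P$ that is infinite in both directions. Then $P$ passes through $o$ and $o'$, and all its cells have $\delta\ge r-2$.

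Every link of the middle part has a port as an end. Let $g_1$ be the first port of the middle part. Let $g_{i+1}$ be its first port after $g_i$ at distance at least $3r$ from $g_i$, and let $g_\ell$ be the last port obtained. The part of $P$ from $g_i$ to $g_{i+1}$, or to the end of the middle part if $i=\ell$, lies in $B(g_i,3r+8)$. Consecutive legs are at distance at least $r-40$ from each other.

Let $T_i$ be the configuration in which the crew consists of the landed leg at $g_i$ and a segment of $P$ whose front end is $g_i$. Then $T_1$ is a station of $C$ at $o$, so we can reach it by (∗). We pass from $T_i$ to $T_{i+1}$ as follows.

1. Walk modules from the rear end of the segment to its front until the front reaches $g_{i+1}$.
2. Using more modules from the rear, build the leg at $g_{i+1}$, and land it.
3. Detach the leg at $g_i$ by reversing its landing.
4. Dismantle that leg, using its modules to extend the rear end backwards along $P$.

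The two legs and the part of $P$ between them lie in $B(g_i,5r)$. So they have fewer than $V$ cells, and the rear end never passes $g_i$.

During every walk, the crew beyond the neck of the landed leg is a limb. To see smoothness, note that two cells of a union of links lying in a common $2\times3$ rectangle are on one link or on two links sharing a node. So $P$ and the first five links of the legs form a smooth tree, and every connected subset of a smooth tree is smooth. Each leg is a monotone path with an interval of spares beside its last segment. After its first five links it is at distance at least 10 from $P$. The crew is a thin tree apart from the spares, so it encloses no cell. The neck and the clearance from $C$ were checked above.

By Lemma 5, each walk therefore takes $O(1)$ moves.

From $T_\ell$, keep advancing the segment until its rear end is $g_\ell$. The leg at $g_\ell$ and the part of $P$ from $g_\ell$ to $o'$ lie in $B(o',9r)$. Each of their cells is on the ray or has $\delta\le r+20$. So we have reached a station at $o'$. The total number of walks is $O(1)$ per link of the middle part. ∎

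### Sites above the top level

Let $L$ be the maximum height in $A$. For $m\in A$ with $h(m)\ge L-4$, round its $x$- and $z$-coordinates down to multiples of 4. Let $o(m)$ be the lowest node of height at least $L+6r$ in the resulting vertical column.

Then $o(m)-2re_2$ is within distance 13 of $m$. All cells with $\delta\le r+20$ have height at most $L+3r+60<L+6r$. So $o(m)$ is an upward site. Two such sites are equal or have disjoint rays.

**Lemma 9.** *If $m$ and $m+e_3$ are modules of $A$ of height $L$, the ports of their sites are at distance at most 2 in $G$.*

*Proof.* For either of the two columns, let $\lambda(a)$ be the distance from $a$ to the column, and put $f=\max_{a\in A}(a_y-\lambda(a))$. A maximizer $a$ satisfies $a_y-\lambda(a)\ge m_y-6$. Since $h(a)\le L$, it also satisfies $3(a_y-m_y)\le2(\lambda(a)+3)$. Hence $\lambda(a)\le24$.

It follows that $\delta=y-f$ on this column for $y\ge f+24$. So the port is the lowest node of the column with $y\ge f+r$. The two columns are equal or neighboring, so their values of $f$ differ by at most 4. Thus the two ports are equal, are joined by one link, or are joined by going up one link from the lower port and then across. ∎

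## 5. Proof of Theorem 1

A *normal state* consists of a configuration $C$ that contains the origin and lies in $\{h\ge0\}$, together with a *tail* $\{-je_2:1\le j\le t\}$, where $t\ge k$.

### Reaching a normal state

Put $\kappa=(K+r+20)+(k+V)$. Let $A$ be the input together with the first $K+r+20$ cells of the antenna. Choose coordinates so that the antenna points in direction $e_2$ and the last of these cells, $b$, is a node.

Then $b+2re_2$ is an upward site, since the input is farther than $K+r+20$ from it. The initial configuration is a station of $A$ there, with a crew of $k+V$ modules.

Use Lemma 8 to move to a downward site $o'$ below a module of minimum height, constructed symmetrically to $o(m)$. The rays of an upward and a downward site are always disjoint, so the lemma applies and takes $O(n)$ moves. In the resulting station, $o'$ has minimum height in $X$, and the mast has length at least $k$. Taking $o'$ as the origin gives a normal state.

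### One phase

Consider a normal state with $|C|\ge2$, and let $L$ be the maximum height in $C$. We show how to reach, in $O(n)$ moves, a normal state with a smaller value of $|C|+L$. We first describe a sequence of edits to $C$, and then carry them out with the crew.

**The edits.** If $L\le4$, delete a leaf of a spanning tree of $C$ other than the origin. This is the only edit of the phase.

Now let $L\ge5$. The modules of height $L$ form maximal segments parallel to $e_3$, which are single cells when $d=2$. We process one segment at a time. Let $D$ be the current configuration, and let $m_1,\dots,m_j$ be the segment in order. Put
$$\varphi(m)=m-e_1-e_2.$$
We pass through $D_0=D,D_1,\dots,D_j$, where
$$D_i=(D\setminus\{m_1,\dots,m_i\})\cup\{\varphi(m_1),\dots,\varphi(m_{i+1}),\ m_{i+1}-e_2\}\qquad(0<i<j),$$
$$D_j=(D\setminus\{m_1,\dots,m_j\})\cup\{\varphi(m_1),\dots,\varphi(m_j)\}.$$

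Every $D_i$ is connected. Indeed, the only possible neighbors of $m_l$ outside the segment are $m_l-e_1$ and $m_l-e_2$, and both are adjacent to $\varphi(m_l)$. The segment itself is replaced by the path
$$\varphi(m_1),\dots,\varphi(m_{i+1}),\quad m_{i+1}-e_2,\quad m_{i+1},\dots,m_j,$$
or by its image under $\varphi$ when $i=j$.

We have $|D_i|\le|D|+2$ and $|D_j|\le|D|$. The edit from $D_{i-1}$ to $D_i$ takes place within distance 3 of $m_i$ and removes at most two modules. All new cells have height in $[0,L-1]$, and the origin is never removed.

End the phase as soon as the size drops below $|C|$, or when all segments have been processed. In either case $|C|+L$ has decreased and $|C|$ has not increased. Throughout the phase, the size stays within 2 of its initial value.

**Carrying out the edits.** Let $A$ be the initial $C$ together with the top $t_0$ cells of the tail, where $t_0$ is the largest multiple of 4 not exceeding $t-k$. The remaining $k$ to $k+3$ modules of the tail are the crew. The normal state is a station of $A$ at the downward site $o_*=-(t_0+2r)e_2$.

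Keep $A$ and $G$ fixed for the whole phase. Every edited configuration, with the top $t_0$ tail cells added, is near $A$. The crew size always stays within 5 of $k$.

For an edit at a module $m$, move to $o(m)$ by Lemma 8, unless the crew is already there. Then apply (∗). A station of the edited configuration exists: join $o(m)$ to it by going down $2r$ cells and then along a shortest path, which has at most 15 steps.

After the last edit, return to $o_*$. Use (∗) once more to make the crew a straight continuation of the tail. The tail is no shorter than before, so this is a normal state.

**Cost.** Order the segments by the preorder of the ports of their first modules in a spanning tree of $G$. The distances in $G$ between consecutive ports in this order sum to $O(n)$. By Lemma 9, traversing the segments adds $O(n)$ in total. The trips from and to $o_*$ also have length $O(n)$. There are $O(n)$ edits, each taking $O(1)$ moves. So the phase takes $O(n)$ moves.

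### Conclusion

Initially $|C|+L\le4|C|=O(n)$. After $O(n)$ phases, $C$ is the origin alone and the whole configuration is a straight line. This takes $O(n^2)$ moves.

By Lemmas 3 and 4, a line can advance one cell in $O(n)$ moves, by walking its last module to the front. It can change direction in $O(n^2)$ moves, by walking its modules one by one onto a perpendicular arm at one end. So any two lines of $n+\kappa$ modules at distance $O(n)$ are $O(n^2)$ moves apart. Reversibility gives the second assertion of the theorem. ∎

## 6. Proof of Theorem 2

A restricted move always ends at a cell $s+w$, where $s$ is a support and $s+2w$ is empty. We use this to trap the helpers in a funnel whose walls they cannot touch. Let $H$ be large.

**Squares.** Take the column $\{(0,y):-1\le y\le H+2\}$. Add the path from $(0,-1)$ with compass steps
$$\mathrm E\,(\mathrm{EN})^{H+1}\,\mathrm E\,\mathrm N^2\,\mathrm E^4\,\mathrm S^4\,\mathrm W^2\,\mathrm N^2,$$
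and its mirror image in the $y$-axis. This is an induced tree with $n=5H+40$ modules. It contains the *wall cells* $(\pm(j+2),j)$ for $-1\le j\le H$. Attach an antenna of length at most $H-3$ to the topmost module $(0,H+2)$.

Let $R=\{|x|\le y\}$. We claim that the modules outside $R$ never move, and that the others always form a connected subset of $R$ containing the origin.

Suppose this holds before some move. There are at most $2H$ modules in $R$, so all of them have $|x|<H$. They touch the other modules only at the origin. So the origin and all non-leaf modules outside $R$ are cut vertices, and cannot move. The leaf $(H+5,H)$ has no second support for a roll, and its turns are blocked by $(H+3,H)$ and $(H+7,H)$. The other leaf is symmetric.

The moving module is therefore in $R$ and is not the origin. Its supports are in $R$ too, because a roll from the origin's side onto the side of $(0,-1)$ would start at $(\pm1,0)\notin R$. If its target $s+w$ were outside $R$, then $s=(\pm j,j)$ with $0\le j<H$. Either $s+2w$ is then a wall cell, or the target is the occupied cell $(0,-1)$. Both are impossible. This proves the claim, so no line is reachable.

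**Hexagons.** Use coordinates $(a,b)$ in which the six directions are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$. A restricted move takes $s+w$ to an empty cell $s+w'$, where $w,w'$ are consecutive directions. It requires $s+2w$, $s+w+w'$ and $s+2w'$ to be empty [2].

Take the cells $(j,j)$ for $-1\le j\le H+4$, and the wall $(a,-2)$ for $-1\le a\le2H$. Continue the wall by a hook, namely the translate by $(2H+2,2)$ of the path
$$(-1,-3),(-1,-2),(-2,-2),(-2,-1),(-2,0),(-1,1),(0,2),(1,2),(2,2),(2,1),(1,0),(0,0).$$
Add the images of the wall and hook under $(a,b)\mapsto(b,a)$. This is an induced tree with $n=5H+34$ modules. The module $(H+4,H+4)$ is extreme in direction $(1,1)$. Attach an antenna of length at most $H-6$ there.

Call the antenna and the modules initially at $(j,j)$, $j\ge0$, the *inner* modules. We claim that only they move, and that they stay connected, occupy the origin, and remain in the quadrant $a,b\ge0$.

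While this holds, their coordinates are at most $2H-2$, so they cannot touch the hooks. The origin and all other non-inner modules except the two hook ends are thus cut vertices. The end of a hook is blocked by the cells listed as $(1,2)$ and $(-1,-2)$.

Up to symmetry, a move leaving the quadrant has $s=(a,0)$ and $w'\in\{(0,-1),(-1,-1)\}$. Then $s+2w'$ is in the wall, or the target is the occupied cell $(-1,-1)$. So no such move exists, and no line is reachable. ∎
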